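\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dg}{^\circ}

\begin{document}
\title{A larger average kissing number \\ for ball packings in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider finitely many round balls in $\R^3$, of arbitrary radii, no two of
which share an interior point. Two balls of such a packing $P$ \emph{kiss} if
they are tangent. If $P$ has $n$ balls and $m$ kissing pairs, its average
kissing number is $k(P)=2m/n$. Write $k$ for the supremum of $k(P)$ over all
finite packings.

\begin{theorem}\label{main}
$$k\ \ge\ \frac{73354+45016\sqrt2}{5778+3549\sqrt2}\ =\ 12.69016\ldots$$
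\end{theorem}

Kuperberg and Schramm \cite{KS} introduced $k$ and proved that
$12.566\approx 666/53\le k<8+4\sqrt3$. Their upper bound was lowered to $13.92$
by Glazyrin \cite{Gl}, to $13.606$ by Dostert, Kolpakov and Oliveira
\cite{DKO}, and recently to $13.327$ by Bockhaus and Glazyrin \cite{BG}, who
also solved the problem in dimensions $8$ and $24$. Their lower bound was
raised to $7656/607\approx12.6129$ by Eppstein, Kuperberg and Ziegler
\cite{EKZ}, and this is still the record quoted in \cite{BG}.

Both earlier lower bounds start from the packing of $120$ balls centered at the
vertices of the $600$-cell. Deleting a ball exposes an icosahedron of twelve
neighbors, and in \cite{KS} copies of the packing are joined in a chain along
such icosahedra. In \cite{EKZ} this operation is recast as a gluing of
polytopes in hyperbolic $4$-space, governed by dihedral angles, and ten copies
are fitted around a triangle. We take that framework from \cite{EKZ}.

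What is new here is a second kind of cut, along the dodecahedron of vertices at
distance $60\dg$ from a given vertex. It cannot be used on its own, because it
passes through twelve further balls. But if those balls are deleted and two
copies are joined along the dodecahedron, then each of the twelve resulting
gaps is filled exactly by two more $600$-cells. Moreover, a single $600$-cell
admits four dodecahedral cuts, and the $600$-cells that fill the gaps can then
be shared among them.

\begin{remark}
We do not determine $k$, and we do not improve the upper bound. Together with
\cite{BG}, Theorem~\ref{main} gives $12.69<k\le13.327$. Whether $k<13$ remains
open.
\end{remark}

\section{Compounds}\label{compounds}

Let $V$ be the vertex set of a regular $600$-cell $\Pi$ inscribed in the unit
sphere of $\R^4$. It has $120$ vertices and $720$ edges, and adjacent vertices
are $36\dg$ apart. Give $\R^5$ the form $\ip{(y;t)}{(y';t')}=y\cdot y'-tt'$,
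and for $y\in\R^4$ put
$$\hat y=(y;\cos18\dg)/\sin18\dg .$$
The vector $\hat y$ is timelike when $|y|<\cos18\dg$, and we regard this open
ball as the Klein model of $\HH^4$. The edges of $\Pi$ touch its boundary but
do not enter it.

A unit spacelike vector $b$ determines the closed half-space
$H(b)=\{p\in\HH^4:\ip pb\ge0\}$. It thereby determines a round ball in the
sphere at infinity $S^3$, which we also call $b$. If $H(b)$ and $H(b')$ are
disjoint, then the balls do not overlap and $\ip b{b'}\le-1$, with equality
just when they kiss. Conversely, if $\ip b{b'}\le-1$, then the balls either do
not overlap or cover $S^3$. The vectors $\hat x$ with $x\in V$ have disjoint
half-spaces, and they kiss along the edges of $\Pi$. Stereographic projection
carries packings in $S^3$ to packings in $\R^3$, so we work in $S^3$.

A \emph{block} is a $4$-dimensional convex polytope whose vertices lie in $V$
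and whose edges are edges of $\Pi$. Its faces of dimensions $3$ and $2$ are
\emph{facets} and \emph{ridges}. Dihedral angles are always measured in
$\HH^4$. A \emph{compound} $M$ is a finite collection of blocks, with
repetitions allowed, in which some facets are paired. Paired facets must belong
to different blocks and must coincide as subsets of $\Pi$.

Going around a ridge through paired facets, we obtain either a chain of blocks
that ends in two unpaired facets, or a cycle. In the second case the ridge is
\emph{interior}. The \emph{dual complex} of $M$ has a vertex for each block, an
edge for each pair, and a $2$-cell for each interior ridge. We call $M$
\emph{convex} if
\begin{itemize}
\item its dual complex is connected and simply connected, and
\item the dihedral angles add up to $360\dg$ at each interior ridge and to at
most $180\dg$ at every other ridge.
\end{itemize}
For a polytope $F$, let $f(F)$ be the pair (number of vertices, number of
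edges), and set
$$f(M)=\sum_{\text{blocks}}f\ -\sum_{\text{pairs}}f\ +
\sum_{\text{interior ridges}}f .$$

\begin{theorem}\label{glue}
If $M$ is a convex compound and $f(M)=(n,m)$, then $M$ determines a packing
$P(M)$ of $n$ balls with at least $m$ kissing pairs.
\end{theorem}

For example, the convex hull of $V$ minus two antipodal vertices is a block
with $f=(118,696)$ and two icosahedral facets. In a chain of such blocks each
new one adds $(118,696)-(12,30)=(106,666)$, which recovers the bound of
\cite{KS}.

Theorem~\ref{glue} is a form of the convexity criterion of \cite{EKZ}. We prove
it in full, since we allow angles of exactly $180\dg$ and will need one of the
intermediate steps.

\begin{proof}
Glue the parts of the blocks that lie in $\HH^4$ along the paired facets. No
edge meets $\HH^4$, so the angle conditions make the result a hyperbolic
manifold with locally convex boundary. It is simply connected: a loop in
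general position is homotopic to an edge loop of the dual complex, and a small
loop around an interior ridge is contractible. It is also complete. Indeed, the
inclusions of the blocks in $\Pi$ combine to a $1$-Lipschitz map to $\HH^4$, so
each of the finitely many blocks is isometrically embedded.

The developing map of a complete, simply connected, locally convex hyperbolic
manifold is an isometry onto a closed convex subset of hyperbolic space
\cite[\S I.1.4]{CEG}. Let $K\subset\HH^4$ be its image in our case. On a block
$Q$ the developing map is a Lorentz transformation $g_Q$, and the
transformations of two paired blocks agree on the linear span of their common
facet. We identify each block with its image and let $P(M)$ consist of the
balls $g_Q\hat x$, where $x$ is a vertex of $Q$.

The pairings divide the vertices of the blocks into classes, and each class
gives one ball $b$. Let $K_b$ be the union of the sets $Q\cap H(b)$ over the
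blocks $Q$ with a vertex in this class. Distinct vertices of a block have
negative inner product, so a face of such a block can meet $H(b)$ only if it
has $b$ as a vertex. Consequently every block that contains a point of $K_b$
has a vertex in the class. This has two consequences. First, the sets $K_b$ of
different classes are disjoint. Second, $K_b$ is open and closed in the convex
set $K\cap H(b)$, and so equals it.

Let $\pi_b$ be the nearest-point projection of $\HH^4$ onto $H(b)$. We claim
that
\begin{equation}\label{proj}
\pi_b(K)\subset K .
\end{equation}
Take $p\in K\setminus H(b)$, and let $p'\in\partial H(b)$ be the point of $K_b$
nearest to $p$. Every facet through $p'$ has $b$ as a vertex and is therefore
perpendicular to $\partial H(b)$. So the tangent cone of $K$ at $p'$ is
invariant under adding multiples of $b$. If the segment $p'p$ were not
perpendicular to $\partial H(b)$, its component along $\partial H(b)$ would
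lead to a nearer point of $K_b$. Hence $p'=\pi_b(p)$.

Now suppose that the half-spaces $H(b)$ and $H(b')$ of two different classes
have a common point $z$, and let $p$ be the point of $K$ nearest to $z$. Unless
$p\in H(b)$, the point $\pi_b(p)\in K$ is nearer still. Thus $p\in K_b$, and
likewise $p\in K_{b'}$, which is impossible. So $P(M)$ is a packing with one
ball for each class.

To count, fix a ball $b$. The convex polyhedron $K\cap\partial H(b)$ is tiled
by the vertex figures of the blocks at $b$, which are ideal polyhedra. Its
interior is divided into open cells of dimensions $3$, $2$ and $1$, which come
from the blocks, pairs and interior ridges that contain $b$. By Euler's
formula, $b$ contributes exactly $1$ to the first coordinate of $f(M)$.

An edge $bb'$ of a block corresponds to an ideal vertex of this tiling, namely
the point where $b$ and $b'$ kiss, and no third ball contains that point. A
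small horosphere centered there meets $K\cap\partial H(b)$ in a convex polygon,
tiled by the blocks with edge $bb'$. By Euler's formula again, this kissing
pair contributes exactly $1$ to the second coordinate.
\end{proof}

We will also add some balls that destroy convexity. Let $\tau=(1+\sqrt5)/2$.
For $x\in V$, the hyperplane $E_x=\{y:y\cdot x=\tau/2\}$ meets $\Pi$ in the
icosahedron $I_x$ spanned by the neighbors of $x$. To \emph{cut off} $x$ is to
intersect with the half-space $y\cdot x\le\tau/2$. Cutting off $j$ pairwise
non-adjacent vertices of $I_x$ leaves a polyhedron with $f=(12-j,\,30-5j)$,
whose faces are triangles and $j$ pentagons.

\begin{lemma}\label{cap}
Let $Q$ be a block of a convex compound $M$, contained in the half-space
$y\cdot x\le\tau/2$. Suppose that $I_x$ with one vertex cut off is an unpaired
facet of $Q$. Then the ball $c=g_Q\hat x$ overlaps no ball of $P(M)$ and kisses
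at least eleven of them.
\end{lemma}

\begin{proof}
Assume that $g_Q$ is the identity, and let $\nu$ be the outward unit normal of
the facet. We first show that $\ip b\nu\le0$ for all $b\in P(M)$. Take an
interior point $p\in\HH^4$ of the facet. If $p\in H(b)$, then $b$ is a vertex
of the facet and $\ip b\nu=0$. Otherwise the segment from $p$ to $\pi_b(p)$
lies in $K$ by (\ref{proj}). Its initial direction $b+\ip bp\,p$ does not point
out of $K$, so again $\ip b\nu\le0$.

Let $o$ be the unit timelike vector at the center of $I_x$, and put
$s=\sqrt{1+\tau^2}$. Symmetry and the tangency relations give
$$c=(s\nu+o)/\tau,\qquad b_j=\tau o+w_j\quad(1\le j\le11),$$
where the $b_j$ are the vertices of the facet and the $w_j$ are eleven vertices
of a regular icosahedron of circumradius $s$ in $\{\nu,o\}^\perp$. The ball $c$
kisses each $b_j$.

Write any other ball of $P(M)$ as $b=-\alpha\nu+to+w$, with $\alpha\ge0$ and
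$w\perp\nu,o$. The direction of $w$ passes through some face of the
icosahedron, so $\ip w{w_j}\ge s|w|/\sqrt5$ for some $j$. Then
$\ip b{b_j}\le-1$ gives
$$s|w|\le\sqrt5\,(\tau t-1).$$
Suppose that $\ip bc>-1$, that is, $\alpha s<\tau-t$. Then $t<\tau$, and
$$s^2|w|^2=s^2(1+t^2-\alpha^2)>(1+\tau^2)(1+t^2)-(\tau-t)^2=(\tau t+1)^2 .$$
Hence $\tau t+1<\sqrt5\,(\tau t-1)$, which says that $t>\tau$. This
contradiction shows that $\ip bc\le-1$. The balls $b$ and $c$ do not cover
$S^3$, since neither overlaps $b_1$. Therefore they do not overlap.
\end{proof}

\section{The blocks}\label{blocks}

We use the following standard description of $\Pi$ as seen from a vertex $v$
\cite{Cox}. The other vertices lie in layers at distances $36\dg$, $60\dg$,
$72\dg$, $90\dg$, $108\dg$, $120\dg$, $144\dg$ and $180\dg$.
\begin{itemize}
\item The layers at $36\dg$, $72\dg$ and $108\dg$ have twelve vertices each.
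They lie on the same twelve geodesic rays from $v$, whose directions form a
regular icosahedron.
\item The layer at $60\dg$ spans a dodecahedron $\Delta(v)$ whose edges are
edges of $\Pi$. Each of its vertices has exactly three neighbors in common with
$v$, and they span a triangle of $\Pi$.
\item No two vertices of the layer $C(v)$ at $72\dg$ are adjacent. Each
$x\in C(v)$ has one neighbor $x^v$ in the layer at $36\dg$, on the same ray.
The five common neighbors of $x$ and $x^v$ span a face of $\Delta(v)$, and all
twelve faces arise in this way.
\end{itemize}
Let $N(v)$ consist of $v$ and its twelve neighbors. It meets $12+30+60+12=114$
edges.

Let $u$ be a vertex at distance $108\dg$ from $v$, and let $x$ lie on one of
the twelve rays. The spherical law of cosines gives the distance from $x$ to
$u$. In the table, the columns record the graph distance in the icosahedron
between the directions of $x$ and $u$; the cosines of the corresponding angles
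are $1$, $1/\sqrt5$, $-1/\sqrt5$ and $-1$.
\begin{equation}\label{table}
\begin{array}{c|cccc}
\text{distance from $x$ to $v$}&0&1&2&3\\ \hline
36\dg&72\dg&90\dg&120\dg&144\dg\\
72\dg&36\dg&72\dg&120\dg&180\dg\\
108\dg&0\dg&60\dg&108\dg&144\dg
\end{array}
\end{equation}

An icosahedron has three vertices at mutual graph distance $2$. By the last
row, there are therefore vertices $v_1,v_2,v_3,v_4$ at mutual distance
$108\dg$. We fix them, and write $\Delta_i$, $C_i$, $N_i$ and $x^i$ for
$\Delta(v_i)$, $C(v_i)$, $N(v_i)$ and $x^{v_i}$. The arc from $v_i$ to $v_j$
passes first through a vertex $a_{ij}\in N_i\cap C_j$ and then through
$a_{ji}$. The common neighbors of these two vertices span a pentagon
$\Phi_{ij}$, which is a face of both $\Delta_i$ and $\Delta_j$.

Let $X$ be the union of the sets $C_i$ with all the $a_{ij}$ removed. For
$x\in X$ put $T(x)=\{i:x\in C_i\}$. The table yields the following facts.
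\begin{enumerate}
\item[(a)] The sets $N_i$ are disjoint, and $a_{ij}a_{ji}$ is the only edge
from $N_i$ to $N_j$. No vertex of $\Delta_i$ lies in $N_j\cup C_j$, because
$60\dg$ does not occur in the first two rows.
\item[(b)] If $x\in X$ and $j\notin T(x)$, then $x$ is at least $120\dg$ from
$v_j$, so no neighbor of $x$ lies in $N_j\cup C_j$. It follows that no two
vertices of $X$ are adjacent. By (a), the vertices $x^i$ with $i\in T(x)$ are
distinct and pairwise non-adjacent.
\item[(c)] Each $X\cap C_i$ has nine elements, six with $|T(x)|=3$ and three
with $|T(x)|=2$. Indeed, the three marked directions from $v_i$ to the other
$v_j$ are at mutual graph distance $2$. Each two of them have two common
neighbors, and no direction is adjacent to all three. This accounts for twelve
of their fifteen adjacencies, and the other three belong to three different
directions. Hence $X$ has eight elements with $|T(x)|=3$ and six with
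$|T(x)|=2$.
\end{enumerate}

We need four kinds of blocks. In each case we list the facets, which shows that
all vertices and edges come from $\Pi$.

\medskip\noindent{\bf Leaves.}
The leaf $L_i$ is obtained from $\Pi\cap\{y\cdot v_i\le1/2\}$ by cutting off
every vertex of $C_i$. Within the hyperplane $y\cdot v_i=1/2$, the twelve cuts
are the face inequalities of $\Delta_i$, so $\Delta_i$ is a facet. For
$x\in C_i$, the facet in $E_x$ is $I_x$ with $x^i$ cut off. A tetrahedron of
$\Pi$ that meets $N_i\cup C_i$ either has a vertex in $C_i$ or lies in
$\{y\cdot v_i\ge1/2\}$, and in both cases it leaves no facet. The other
tetrahedra are untouched. Thus
$$f(L_i)=(120-25,\ 720-114-12\cdot11)=(95,474).$$
We write $F_{ij}$ for the facet of $L_i$ in $E_{a_{ji}}$. Its pentagon is
$\Phi_{ij}$.

\medskip\noindent{\bf The core.}
Let $Z=L_1\cap L_2\cap L_3\cap L_4$. By (a), each $\Delta_i$ is a facet of $Z$.
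Each $F_{ij}$ lies in $\{y\cdot v_j\ge1/2\}$, so only $\Phi_{ij}$ remains of
it. By (b), for $x\in X$ the facet of $Z$ in $E_x$ is $I_x$ with the vertices
$x^i$, $i\in T(x)$, cut off. The remaining facets are the tetrahedra that miss
$X$ and all the $N_i$. By (a), (b) and (c),
$$f(Z)=\bigl(120-52-14,\ 720-(4\cdot114-6)-8\cdot9-6\cdot10\bigr)=(54,138).$$

\medskip\noindent{\bf Wedges.}
Let $x\in X$ and $T=T(x)$, or else let $x\in C_i$ and $T=\{i\}$. The wedge
$W(x,T)$ is $\Pi$ with $x$ and the vertices $x^i$, $i\in T$, cut off. Its facet
in $E_x$, which we call its \emph{base}, is $I_x$ with these $x^i$ cut off. Its
facet in $E_{x^i}$ is $I_{x^i}$ with $x$ cut off. Its other facets are
tetrahedra. We have $f(W(x,T))=(119-|T|,\ 708-11|T|)$, and so
$$f(W(x,T))-f(\text{base})=(107,\ 678-6|T|).$$
The two non-tetrahedral facets of $W(a_{ji},\{i\})$ are $F_{ij}$ and $F_{ji}$.

\medskip\noindent{\bf Pyramids.}
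The pyramid $U_{ij}$ is the convex hull of $F_{ij}$ and $a_{ji}$, and
$f(U_{ij})=(12,36)$. Its facets are $F_{ij}$, fifteen tetrahedra, and a
pentagonal pyramid in $E_{a_{ij}}$ with $f=(6,10)$.

\begin{lemma}\label{angles}
Every ridge of these blocks is a pentagon or a triangle.
\begin{enumerate}
\item[\rm(i)] The dihedral angle at a pentagon is $108\dg$ in a wedge, $36\dg$
at the pentagons $\Phi_{ij}$ of the core, and $72\dg$ in all other cases.
\item[\rm(ii)] The dihedral angle at a triangle is $108\dg$, at most $72\dg$,
or $36\dg$, according as two, one, or none of its facets are tetrahedra. The
last case does not occur in wedges or pyramids.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\cos^218\dg=(2+\tau)/4$. For unit vectors $u$ and $u'$, the
half-spaces $y\cdot u\le h$ and $y\cdot u'\le h'$ meet at the angle $\theta$
given by
$$\cos\theta=\frac{hh'-\kappa\,u\cdot u'}{\sqrt{(\kappa-h^2)(\kappa-h'^2)}} .$$
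The three cases needed for (i) are as follows.
$$\begin{array}{l|ccc|c}
\text{facets}&h&h'&u\cdot u'&\theta\\ \hline
E_x,\ E_{x^i}&\tau/2&\tau/2&\tau/2&108\dg\\
\Delta_i,\ E_x&1/2&\tau/2&1/(2\tau)&72\dg\\
\Delta_i,\ \Delta_j&1/2&1/2&-1/(2\tau)&36\dg
\end{array}$$
The angle in a pyramid is the supplement of the first of these.

For (ii) we argue as in \cite{EKZ}. A triangle of $\Pi$ lies in two tetrahedra,
whose remaining vertices $z$ and $z'$ are $60\dg$ apart. Choose an edge of the
triangle. By symmetry, $\Pi$ meets a small horosphere centered at the midpoint
of that edge in a regular Euclidean pentagon. The triangle corresponds to a
corner of the pentagon, and $E_z$ and $E_{z'}$ correspond to the two diagonals
from that corner. These diagonals trisect the angle of $108\dg$, which gives
the stated values.

In a pyramid, every triangle visibly lies in a tetrahedron. In a wedge, a
triangle in no tetrahedron would have $\{z,z'\}=\{x^i,x^j\}$. The common
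neighbor $x$ would then be a vertex of the triangle, but $x$ has been cut off.
\end{proof}

\section{The lower bound}

\begin{theorem}\label{lower}
Let $(r_0,q_0)=(1,0)$, and define
$$q_{t+1}=4r_t+q_t+6,\qquad r_{t+1}=r_t+q_{t+1}.$$
For each $t\ge0$ there is a packing $P_t$ of
$$18654\,r_t+3549\,q_t+15841$$
balls in which the number of kissing pairs is at least
$$118370\,r_t+22508\,q_t+100365 .$$
\end{theorem}

The linear part of the recursion has dominant eigenvalue $3+2\sqrt2$, with
eigenvector $(1,\,2\sqrt2-2)$. So $r_t\to\infty$ and $q_t/r_t\to2\sqrt2-2$, and
Theorem~\ref{main} follows.

The mechanism is easiest to see in a small example. Pair two copies of $L_1$
along $\Delta_1$, and attach to each of them the twelve wedges $W(x,\{1\})$,
$x\in C_1$, along their bases. At each pentagon of $\Delta_1$ the angles are
$72\dg+72\dg+108\dg+108\dg=360\dg$, so the two wedges there can be paired as
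well. The result has
$$f=2(95,474)-(20,30)+24(107,672)-12\bigl((11,25)-(5,5)\bigr)=(2666,16806),$$
and its average kissing number already exceeds $12.6$. In the proof we use
cores as well as leaves, so that one wedge can serve two or three dodecahedra.

\begin{proof}
We first build a disk $Y_t$ tiled by decagons, whose edges are properly colored
by $1,2,3$ so that each decagon uses two colors. Its interior vertices will
have degree $3$. Its boundary vertices will have degree $2$ or $3$, and no two
consecutive ones will have degree $3$.

Let $Y_0$ be a single decagon. Given $Y_t$, attach a pendant edge of the
missing color at each vertex of degree $2$. Two consecutive pendant edges and
the boundary arc between them form a two-colored path of three or four edges.
Complete each such path to a two-colored decagon. This gives $Y_{t+1}$, and
each new decagon has at least six edges on its boundary. (These are concentric
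disks in the hyperbolic tiling with three decagons at each vertex.)

Suppose that $Y=Y_t$ has $p$ vertices, $e$ edges and $r$ decagons, with $d$
vertices of degree $2$ and $q$ boundary vertices of degree $3$. Then
$$p-e+r=1,\qquad 2e=3p-d,\qquad 10r=3p-2d-q,$$
and therefore
$$d=4r+q+6,\qquad p=6r+q+4,\qquad e=7r+q+3 .$$
The next disk has $d$ new decagons and $d$ boundary vertices of degree $3$.
Hence $(r,q)=(r_t,q_t)$.

Form a graph $G$ by attaching pendant edges to $Y$ until every vertex of $Y$
has one edge of each of the four colors $1,2,3,4$. The number of pendant edges
is $\ell=p+d=10r+2q+10$. For two colors $i$ and $j$, the edges of these colors
form decagons of $Y$ and paths that begin and end with pendant edges. Say that
such a path has \emph{weight} $w$ if it contains $w$ vertices of $Y$, and let
$c_w$ be the total number of paths of weight $w$.

The paths without color $4$ run along the boundary of $Y$. Of these, $q$ have
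weight $3$ and $d-q$ have weight $2$. The paths with color $4$ consist of one
of weight $2$ for each edge of $Y$, and one of weight $1$ for each vertex of
degree $2$. Thus
$$c_1=4r+q+6,\qquad c_2=11r+q+9,\qquad c_3=q,$$
and no other weights occur.

We assemble a compound $M$ in three steps.
\begin{enumerate}
\item Take a core for each vertex of $Y$, and a leaf $L_i$ for the free end of
each pendant edge of color $i$. For every edge of $G$ of color $i$, pair the
facets $\Delta_i$ of the blocks at its ends.

\item To each core attach the fourteen wedges $W(x,T(x))$, $x\in X$. To each
leaf $L_i$ attach the nine wedges $W(x,\{i\})$, $x\in X\cap C_i$. All are
attached along their bases. For every edge of $G$ of color $i$ and every
$x\in X\cap C_i$, there is now a wedge $W(x,\cdot)$ at each end of the edge.
Pair the facets of these two wedges in $E_{x^i}$.

\item A path of weight $2$ with colors $i,j,i$ ends in two leaves $L_i$. Attach
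a pyramid $U_{ij}$ to each of them along $F_{ij}$, and pair the two pyramids
along their facets in $E_{a_{ij}}$. A path of weight $3$ with colors $i,j,i,j$
ends in leaves $L_i$ and $L_j$. Attach one wedge $W(a_{ji},\{i\})$ to both,
along $F_{ij}$ and $F_{ji}$.
\end{enumerate}
By the lists in Section~\ref{blocks}, paired facets always coincide as subsets
of $\Pi$.

We check that $M$ is convex. Every pentagonal ridge is a face of a paired
dodecahedron. If it is not a copy of some $\Phi_{ij}$, then it is surrounded by
the two blocks of Step~1 and two wedges of Step~2, with angle sum
$2\cdot72\dg+2\cdot108\dg=360\dg$. The copies of $\Phi_{ij}$ correspond to the
decagons and paths with colors $i$ and $j$. By Lemma~\ref{angles}, their angle
sums are as follows.
$$\begin{array}{lll}
\text{decagon:}&10\cdot36\dg=360\dg&\text{(interior)}\\
\text{weight 3:}&3\cdot36\dg+2\cdot72\dg+108\dg=360\dg&\text{(interior)}\\
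\text{weight 2:}&2\cdot36\dg+2\cdot72\dg+2\cdot72\dg=360\dg&\text{(interior)}\\
\text{weight 1:}&36\dg+2\cdot72\dg=180\dg&\text{(not interior)}
\end{array}$$

Next consider a triangular ridge. Tetrahedra are never paired, so the chain of
blocks around it stops as soon as it enters a wedge or a pyramid. Cores and
leaves are paired with one another only along dodecahedra, which contain no
triangles. So the chain has at most three blocks, and if it has three, then the
middle one has angle $36\dg$. By Lemma~\ref{angles}, the angle sum is at most
$72\dg+36\dg+72\dg=180\dg$.

The dual complex contains the disk $Y$. Each of its other $2$-cells has an edge
that lies in no other $2$-cell: the pair of wedges in Step~2, the pair of
pyramids in Step~3, or either attachment of the wedge in Step~3. Collapsing
these $2$-cells leaves $Y$ with trees attached. So the dual complex is simply
connected, and Theorem~\ref{glue} gives a packing $P(M)$.

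We now enlarge this packing. A path of weight $1$ has colors $i$ and $4$, and
it ends in a leaf $Q=L_i$ whose facet $F_{i4}$ is unpaired. Add the ball
$g_Q\hat a_{4i}$. By Lemma~\ref{cap}, it overlaps no ball of $P(M)$ and kisses
at least eleven.

To see that these $c_1$ new balls do not overlap one another, we form a second
compound $M'$. It consists of the cores, the leaves of colors $1,2,3$, the
blocks of Step~3 for the paths without color $4$, and a pyramid $U_{i4}$
attached along $F_{i4}$ to each of these leaves. In $M'$, a copy of $\Phi_{i4}$
has angle sum $2\cdot36\dg$ or $36\dg+2\cdot72\dg$. The other copies of
$\Phi_{ij}$ are surrounded as they are in $M$, and all remaining pentagons have
angle sum at most $144\dg$. The arguments for triangles and for the dual
complex are unchanged, so $M'$ is convex.

Develop $M$ and $M'$ so that they agree on one core. They then agree on all
their common cores and leaves. A leaf and a pyramid attached to it lie on
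opposite sides of their common facet in $\Pi$, so they are developed by the
same transformation. The new balls are therefore the apexes of the pyramids
$U_{i4}$ of $M'$. They are distinct balls of the packing $P(M')$, so they do
not overlap. Let $P_t$ be $P(M)$ together with the new balls.

It remains to count. The contributions to the numbers of balls and kissing
pairs, including all paired facets and interior ridges, are the following.
$$\begin{array}{l|c|l}
&\text{number}&\text{contribution of each}\\ \hline
\text{core with its wedges}&p&(54,138)+8(107,660)+6(107,666)\\
\text{leaf with its wedges}&\ell&(95,474)+9(107,672)\\
\text{edge of $G$}&e+\ell&-(20,30)-9(11,25)+9(5,5)\\
\text{decagon}&r&(5,5)\\
\text{path of weight 1}&c_1&(1,11)\\
\text{path of weight 2}&c_2&2(12,36)-2(11,25)-(6,10)+(5,5)\\
\text{path of weight 3}&c_3&(118,697)-2(11,25)+(5,5)
\end{array}$$
Their sum is
\begin{multline*}
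p\,(1552,9414)+\ell\,(984,6312)-e\,(74,210)+r\,(5,5)\\
+c_1(1,11)+c_2(1,17)+c_3(101,652).
\end{multline*}
Substituting the values of $p$, $\ell$, $e$, $c_1$, $c_2$ and $c_3$ gives
$$r\,(18654,118370)+q\,(3549,22508)+(15841,100365),$$
as required.
\end{proof}

\begin{remark}
No limit is needed to pass the bound of \cite{EKZ}. The packing $P_0$ has
$34495$ balls and at least $218735$ kissing pairs, so $k(P_0)>12.68$. For $t=3$
we have $(r,q)=(421,350)$ and $k(P_3)>12.6901$. We do not know whether the
bound of Theorem~\ref{main} is the best that convex compounds can give.
\end{remark}

\end{document}
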